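\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\vphi}{\varphi}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Universal $L^2$ estimates from lc centres]{On universal $L^2$
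estimates for extensions from log-canonical centres of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32D15, 32Q15 (secondary)}

\begin{abstract}
Chan proved a non-universal $L^2$ estimate for extensions from
log-canonical (lc) centres in terms of lc-measures, and conjectured
that it can be made universal. The conjecture is disproved here in
every codimension $\sigma\ge2$: it fails on every compact K\"ahler
manifold and line bundle for which it is not vacuous. The estimate
that can replace it is then identified. Under a curvature assumption
for each component of the divisor, a universal estimate holds with an
exponentially decaying gain, and its constant is optimal when the
divisor has $\sigma$ components. Conversely, for positive-dimensional
lc centres of codimension $\sigma\ge2$ on any projective manifold, no
gain of slower decay admits a universal estimate, even for smooth
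metrics of arbitrarily positive curvature.
\end{abstract}

\maketitle

\section{Introduction and preparation}

\subsection{Background and main results}

Let $X$ be a compact K\"ahler manifold of dimension $n$. Let
$(L,e^{-\vphi_L})$ be a hermitian line bundle and $\psi<0$ a function,
both with analytic singularities, such that $\vphi_L+(1+\beta)\psi$ is
plurisubharmonic (psh) for $\beta\in[0,\delta]$. Suppose that the
multiplier ideal sheaves $\cI(\vphi_L+m\psi)$ first jump at $m=1$,
along a divisor $S$ with simple normal crossings (snc); see Section
\ref{sec:setup} for details. Write $\lc^\sigma$ for the union of the
lc centres of $(X,S)$ of codimension $\sigma$, and put
\[
 \cH_\sigma:=H^0\bigl(X,K_X\otimes L\otimes
 \cI(\vphi_L)\cdot\cI_{\lc^\sigma}\bigr).
\]

The Ohsawa measure is not locally finite along $\lc^2$ (cf.\
\cite{Kim}). With the dlt extension problem of \cite{DHP} in mind,
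Chan and Choi \cite{CC} proposed to replace it by lc-measures. Chan
\cite{Chan22} then studied, for $f\in\cH_{\sigma+1}$ and
$|\ell\psi|>1$, the residue function
\[
 \fF^{|f|^2}(\varepsilon)_\sigma:=\varepsilon\int_X
 \frac{|f|^2e^{-\vphi_L-\psi}}
 {|\psi|^\sigma(\log|\ell\psi|)^{1+\varepsilon}} .
\]
He showed that it continues to an entire function whose value at $0$,
denoted here by $\|f\|^2_\sigma$, is the squared norm of $f$ with
respect to the $\sigma$-lc-measure. He also proved
\cite[Thm.~1.1.5]{Chan22} that the element $F$ of $f+\cH_\sigma$
minimising $\fF^{|F|^2}(1)_\sigma$ satisfies
$\fF^{|F|^2}(1)_\sigma\le\|f\|_\sigma^2$ once $\log|\ell\psi|$ exceeds
a constant depending on the metric. He conjectured that this dependence
can be removed. For a single $\sigma$, the conjecture reads as follows.

\begin{conjecture}[{\cite[Conj.~1.1.3]{Chan22}}]\label{conj}
There is $b\ge1$, independent of $\vphi_L$ and $\psi$, such that, if
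$\log|\ell\psi|\ge b$ on $X$, then every $f\in\cH_{\sigma+1}$ admits
$F\in f+\cH_\sigma$ with $\fF^{|F|^2}(1)_\sigma\le\|f\|_\sigma^2$.
\end{conjecture}

For $\sigma=1$ the estimate holds under a normalisation depending on
$\delta$ \cite[Thm.~1.4.5]{CC}. For $\sigma\ge2$, a local estimate with
a constant depending on the weight is proved in \cite{Chan23}. Other
quantitative extension theorems for snc divisors and their strata,
with different norms and hypotheses, are due to Chi \cite{Chi} and to
Cao and P\u aun, with examples by Berndtsson \cite{CPB}. The recent
note \cite{Chan26} obtains extensions from lc centres without
estimates, one dimension at a time, and asks whether the estimates in
codimension $1$ can be used inductively. (A dlt-type extension theorem
has meanwhile been proved by another route \cite{CP26}; the results
below do not affect it.)

Call a positive non-increasing function $c$ on $[0,\infty)$ a
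\emph{gain}, and consider the squared norm
$\int_X|F|^2e^{-\vphi_L-\psi}c(|\psi|)$. If $\psi\le-A$ and $\ell A>1$,
then $\fF^{|F|^2}(1)_\sigma$ is of this form, with
\begin{equation}\label{eq:chan-gain}
 c(t)=t^{-\sigma}(\log\ell t)^{-2}\ \text{ for }t\ge A,
 \qquad c(t)=c(A)\ \text{ for }t<A .
\end{equation}
The first result disproves Conjecture \ref{conj}, together with its
analogue for any other gain.

\begin{thm}[ref.~Section \ref{sec:A}]\label{thm:A}
Let $(X,L,\vphi_L,\psi)$ be any general data as in Section
\ref{sec:setup}. Let $\sigma\ge2$,
$f\in\cH_{\sigma+1}\setminus\cH_\sigma$ and $A>0$. There are general
data $(X,L,\vphi_{L,T},\psi_T)$, $T\ge1$, with $\psi_T\le-A$, which
differ from the given ones by smooth functions and have the same $S$,
$\delta$, spaces $\cH_\bullet$ and norm $\|\cdot\|_\sigma$, such that
for every gain $c$
\[
 \inf_{F\in f+\cH_\sigma}\int_X|F|^2e^{-\vphi_{L,T}-\psi_T}c(|\psi_T|)
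 \ \ge\ \kappa\,T^{\sigma-1},
\]
where $\kappa>0$ is independent of $T$.
\end{thm}

Given $b$, take $\ell=e^b/A$ and the gain \eqref{eq:chan-gain}. Then
$\log|\ell\psi_T|\ge b$, and the conjectured inequality fails for large
$T$. Thus $b$ does not exist even if it may depend on $X$, $L$, $S$ and
$\delta$. The theorem applies for all $2\le\sigma\le n$, for instance
to the data on $\PP^n$ in \cite[Example 3.2.1]{Chan22}.

The proof uses the fact that the curvature assumption sees $\psi$ only
as a whole. It is therefore natural to write $S=\sum_{j=1}^rS_j$ and
$\psi=\sum_j\nu_j\psi_j$, and to impose a bound and a curvature
assumption on each $\psi_j$. These are the \emph{split data} and the
condition $(P_\delta)$ of Section \ref{sec:setup}, where
$M=L\otimes S^{-1}$ and $S_J=\bigcap_{j\in J}S_j$. In this setting
there is a universal estimate in every codimension.

\begin{thm}[ref.~Section \ref{sec:B}]\label{thm:B}
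Let split data on a compact K\"ahler manifold satisfy $(P_\delta)$.
Let $1\le\sigma\le r$ and $0<a\le\min(\delta,1/\nu_1,\dots,1/\nu_r)$.
For every family $g=(g_J)_{|J|=\sigma}$ with
$g_J\in H^0(S_J,K_{S_J}\otimes M)$ and $\|g\|_\sigma<\infty$, there is
$F\in H^0(X,K_X\otimes L)$, vanishing on $\lc^{\sigma+1}$, such that
$\Res_JF=g_J$ for all $J$ and
\[
 \frac{a^\sigma}{(\sigma-1)!}\int_X|F|^2e^{-\vphi_L-(1-a)\psi}
 \ \le\ \binom r\sigma\Bigl(1+\frac a\delta\Bigr)^{\sigma}\|g\|^2_\sigma .
\]
For $r=\sigma$ the constant is optimal.
\end{thm}

Theorem \ref{thm:B} is an iteration of the optimal estimate of Guan and
Zhou \cite{GZ}, in the form given by Zhou and Zhu \cite{ZZ}, and no
novelty is claimed for this method. Its gain is $e^{-at}$. In
codimension $1$, the results of \cite{GZ,ZZ} allow gains which are
merely integrable, so one might expect \eqref{eq:chan-gain} to be
allowed for split data too. The main result of this paper is that
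exponential decay is necessary.

\begin{thm}[ref.~Section \ref{sec:C}]\label{thm:C}
Let $X$ be any projective manifold, and fix $S$ and $\psi$ as in the
split data. Assume that $2\le\sigma<n$ and $\lc^\sigma\ne\emptyset$.
For a gain $c$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are a K\"ahler form $\omega$ and a constant $C$ such
that, for every line bundle $M$ with a smooth potential $\vphi_M$
satisfying $\ddb\vphi_M\ge\omega$, every $f\in\cH_{\sigma+1}$ admits
$F\in f+\cH_\sigma$ with
\[
 \int_X|F|^2e^{-\vphi_L-\psi}c(|\psi|)\le C\,\|f\|_\sigma^2 .
\]
\item[(ii)] $c(t)=O(e^{-at})$ as $t\to\infty$, for some $a>0$.
\end{enumerate}
\end{thm}

In particular, Conjecture \ref{conj} remains false when $\psi$ is
fixed, the metric is smooth, and the curvature is as positive as one
likes. The gain \eqref{eq:chan-gain} cannot be rescued by replacing it
with $t^{-p}$ or $e^{-t/\log t}$. For the question in \cite{Chan26},
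this means that an inductive use of the estimates in codimension $1$
gives a universal estimate with exponential gain, while no method gives
one with the weight of the residue function.

Two refinements are not settled here. Theorem \ref{thm:C} does not
cover isolated lc centres ($\sigma=n$), although Theorems \ref{thm:A}
and \ref{thm:B} do. Moreover, the bundles $M$ used in its proof have
unbounded degree, so it does not decide whether, under $(P_\delta)$,
the gain \eqref{eq:chan-gain} is allowed with a constant depending on
$M$ but not on its metric.

\subsection{Notation}

A potential $\vphi$ on a line bundle is the collection of local weights
of a metric $e^{-\vphi}$. A divisor $E$ and its line bundle are denoted
by the same letter, and $\phi_E:=\log|s_E|^2$ for a canonical section
$s_E$. Top forms are normalised so that
$|dz_1\wedge\dots\wedge dz_n|^2$ is the Lebesgue measure $d\lambda$.
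The unit disc is $\Delta$. For a coordinate $z_j$, put
$t_j:=-\log|z_j|^2$, so that $d\lambda(z_j)/|z_j|^2$ is $\pi\,dt_j$
times the probability measure on the circle.

\subsection{Basic setup}\label{sec:setup}

\emph{General data} are those of \cite[\S1.3]{Chan22} under the snc
assumption made there, which can always be reached by a log-resolution:
\begin{enumerate}
\item $\psi<0$, and, up to smooth functions, $\vphi_L$ and $\psi$ are
locally real linear combinations of the potentials $\phi_E$ of the
components $E$ of an snc divisor;
\item $\vphi_L+(1+\beta)\psi$ is psh for all $\beta\in[0,\delta]$,
where $\delta>0$;
\item $\cI(\vphi_L+m\psi)=\cI(\vphi_L)$ for $m\in[0,1)$, and the
annihilator of $\cI(\vphi_L)/\cI(\vphi_L+\psi)$ defines a reduced
divisor $S\neq\emptyset$.
\end{enumerate}
Near a general point of an lc centre $Z$ of codimension $\sigma$ there
are coordinates $(z,x)\in\C^\sigma\times\C^{n-\sigma}$ with
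$Z=\{z=0\}$ in which, for $F\in\cH_{\sigma+1}$,
\begin{equation}\label{eq:local}
 \psi=-\sum_{j=1}^\sigma\nu_jt_j+\alpha,\qquad
 |F|^2e^{-\vphi_L-\psi}
 =\frac{|\widetilde F|^2e^{-\gamma}\,d\lambda}{|z_1\cdots z_\sigma|^2}.
\end{equation}
Here $\nu_j>0$, the functions $\alpha$ and $\gamma$ are smooth, and
$\widetilde F$ is holomorphic and linear in $F$ \cite[\S2.2]{Chan22}.
With $\nu_Z:=\nu_1\cdots\nu_\sigma$, one has \cite[Cor.~2.3.3]{Chan22}
\begin{equation}\label{eq:resnorm}
 \|F\|_\sigma^2=\sum_Z\frac{\pi^\sigma}{(\sigma-1)!\,\nu_Z}
 \int_Z|\widetilde F|^2e^{-\gamma}\,d\lambda(x),
\end{equation}
and this vanishes exactly when $F\in\cH_\sigma$.

\emph{Split data} consist of the following.
\begin{enumerate}
\item An snc divisor $S=S_1+\dots+S_r$ with each $S_j$ smooth, and
smooth potentials $\vphi_j$ on $S_j$ with
$\psi_j:=\phi_{S_j}-\vphi_j<0$. Put $\Theta_j:=\ddb\vphi_j$ and
$\psi:=\sum_j\nu_j\psi_j$, where $\nu_j>0$.
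\item A line bundle $M$ with a quasi-psh potential $\vphi_M$ which is
not identically $-\infty$ on any lc centre. Put $L:=M\otimes S$ and
define $\vphi_L$ by $\vphi_L+\psi=\vphi_M+\phi_S$.
\end{enumerate}
The curvature condition considered for split data is
\begin{equation}\tag{$P_\delta$}
 \ddb\vphi_M+\sum_j\beta_j\nu_j\Theta_j\ge0
 \quad\text{for all }(\beta_j)\in[-\delta,\delta]^r .
\end{equation}
If $\vphi_M$ is smooth, split data satisfying $(P_\delta)$ are general
data, with $\cI(\vphi_L)=\mathcal O_X$.

Let $|J|=\sigma$. If $F\in H^0(X,K_X\otimes L)$ vanishes on
$\lc^{\sigma+1}$, the Poincar\'e residue of
$F/\prod_{j\notin J}s_{S_j}$ along $S_J$ is a holomorphic section
$\Res_JF$ of $K_{S_J}\otimes M$. With $\nu_J:=\prod_{j\in J}\nu_j$, put
\[
 \|g\|_\sigma^2:=\sum_{|J|=\sigma}\frac{\pi^\sigma}{(\sigma-1)!\,\nu_J}
 \int_{S_J}|g_J|^2e^{-\vphi_M}.
\]
For $g_J=\Res_JF$ this agrees with \eqref{eq:resnorm}.

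\subsection{Technical preparation}

The following three known facts are used.

\begin{thm}[{Zhou--Zhu \cite[Thm.~1.1]{ZZ}}]\label{thm:ZZ}
Let $Y$ be a compact K\"ahler manifold and $D$ a smooth divisor with a
smooth potential $\vphi_D$ such that $\psi_D:=\phi_D-\vphi_D<0$. Let
$0<a'\le1$ and $\delta'>0$. Let $\vphi$ be a psh potential on a line
bundle $M'$ with $\ddb\vphi\ge\delta'\ddb\vphi_D$. Then every
$g\in H^0(D,K_D\otimes M')$ with $\int_D|g|^2e^{-\vphi}<\infty$ is the
residue of some $G\in H^0(Y,K_Y\otimes D\otimes M')$ with
\[
 \int_Y|G|^2e^{-\vphi-\phi_D+a'\psi_D}
 \le\pi\Bigl(\frac1{a'}+\frac1{\delta'}\Bigr)\int_D|g|^2e^{-\vphi}.
\]
\end{thm}

In the notation of \cite{ZZ}, this is the case $R(t)=e^{-a't}$,
$\alpha_0=0$, $\alpha_1=1/\delta'$ and $\alpha=\sup\psi_D$. The function
$\widetilde\chi$ there is at least $\alpha_1$, so the curvature
hypotheses of \cite{ZZ} follow from the two stated above.

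\begin{thm}[Richberg \cite{Ri}; see also \cite{Dem}]\label{thm:Ri}
Let $\omega$ be a K\"ahler form on a compact manifold, and $\vphi$ a
continuous potential with $\ddb\vphi\ge2\omega$. There is a smooth
potential $\vphi'$ with $|\vphi'-\vphi|\le1$ and $\ddb\vphi'\ge\omega$.
\end{thm}

\begin{lemma}\label{lem:normal}
A sequence of holomorphic functions on an open set $U\subset\C^n$ which
is bounded in $L^2$ on each compact subset of
$U\setminus\{z_1\cdots z_\sigma=0\}$ has a subsequence converging
locally uniformly on $U$.
\end{lemma}

\begin{proof}
The sequence is locally uniformly bounded off the hyperplanes. Every
point of $U$ is the centre of a polydisc whose distinguished boundary
avoids them. Apply the maximum principle and Montel's theorem.
\end{proof}

\section{Failure of the conjectured estimate}\label{sec:A}

\subsection{Truncation of $\psi$}

The idea is to make the sublevel set $\{\psi<-T\}$ play the role of the
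whole manifold. Such sublevel sets are a familiar tool in codimension
$1$; see \cite{BL}.

Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-1$ and
$\chi(s)=s$ for $s\ge1$. Then $0\le\chi'\le1$ and $\chi(s)\ge s$. The
function $\chi_T:=\chi(\psi+T)$ vanishes near the poles of $\psi$, so
it is smooth on $X$. Define
\[
 \psi_T:=\psi+T-\chi_T-A,\qquad
 \vphi_{L,T}:=\vphi_L+(1+\delta)\chi_T-T+A .
\]

\begin{lemma}\label{lem:trunc}
These are general data with $\psi_T\le-A$. They have the same $S$,
$\delta$, $\cH_\bullet$ and $\|\cdot\|_\sigma$ as $(\vphi_L,\psi)$.
\end{lemma}

\begin{proof}
The bound on $\psi_T$ follows from $\chi(s)\ge s$. Smooth changes do
not affect multiplier ideal sheaves, so $S$ and $\cH_\bullet$ are
unchanged. For $\beta\in[0,\delta]$,
\[
 \vphi_{L,T}+(1+\beta)\psi_T
 =\vphi_L+(1+\beta)\psi+(\delta-\beta)\chi_T+\beta(T-A).
\]
The curvature of this potential is an effective divisor plus a smooth
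form. Off the poles the smooth form equals
\[
 \ddb\vphi_L+\bigl(1+\beta+(\delta-\beta)\chi'\bigr)\ddb\psi
 +(\delta-\beta)\chi''\sqrt{-1}\,\partial\psi\wedge\bar\partial\psi ,
\]
where $\chi'$ and $\chi''$ are evaluated at $\psi+T$. This is
semipositive because $\beta+(\delta-\beta)\chi'\in[0,\delta]$. Hence
the potential is psh. Finally, on $\{\psi\le-T-1\}$ one has
\begin{equation}\label{eq:deep}
 \vphi_{L,T}+\psi_T=\vphi_L+\psi,\qquad |\psi_T|=|\psi|-T+A ,
\end{equation}
so \eqref{eq:resnorm} is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Since $f\notin\cH_\sigma$, there is an lc centre $Z$ of codimension
$\sigma$ on which $\widetilde f\not\equiv0$. After rescaling,
\eqref{eq:local} holds on a closed unit polydisc, where
$|\alpha|,|\gamma|\le C_0$. Consider
\[
 \Sigma_T:=\Bigl\{t\in(0,\infty)^\sigma:\
 T+1+C_0\le\sum_j\nu_jt_j\le T+2+C_0\Bigr\}.
\]
Its volume is at least $T^{\sigma-1}/((\sigma-1)!\,\nu_Z)$. For
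$t\in\Sigma_T$, \eqref{eq:deep} applies and gives
$|\psi_T|\le A+2+2C_0$.

If $F\in f+\cH_\sigma$, then $\widetilde F(0,x)=\widetilde f(0,x)$.
The mean of $|\widetilde F(\cdot,x)|^2$ over any torus centred at $z=0$
is therefore at least $|\widetilde f(0,x)|^2$. Consequently
\[
 \int_X|F|^2e^{-\vphi_{L,T}-\psi_T}c(|\psi_T|)
 \ge\frac{\pi^\sigma e^{-C_0}c(A+2+2C_0)}{(\sigma-1)!\,\nu_Z}\,
 T^{\sigma-1}\int_{\Delta^{n-\sigma}}|\widetilde f(0,x)|^2d\lambda(x).
\]
Together with Lemma \ref{lem:trunc}, this proves the theorem. \qed

\section{A universal estimate with exponential gain}\label{sec:B}

\subsection{Proof of the estimate in Theorem \ref{thm:B}}

Fix $J$, say $J=\{1,\dots,\sigma\}$. For $0\le k\le\sigma$, put
\[
 Y_k:=S_{k+1}\cap\dots\cap S_\sigma,\qquad
 \vphi^{(k)}:=\vphi_M+\sum_{j\le k}(\phi_{S_j}-a\nu_j\psi_j).
\]
Thus $Y_0=S_J$, $Y_\sigma=X$, and $\vphi^{(k)}$ is a potential on
$M_k:=M\otimes S_1\otimes\dots\otimes S_k$. Since $a\nu_j\le1$,
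\[
 \ddb\vphi^{(k-1)}\ge\ddb\vphi_M+\sum_{j<k}a\nu_j\Theta_j .
\]
By $(P_\delta)$ and $a\le\delta$, the right-hand side is $\ge0$ and
also $\ge\delta\nu_k\Theta_k$. These inequalities restrict to $Y_k$.

Start from $G_0:=g_J$. Apply Theorem \ref{thm:ZZ} successively to the
divisor $Y_{k-1}$ in $Y_k$, with $\vphi=\vphi^{(k-1)}$, $a'=a\nu_k$ and
$\delta'=\delta\nu_k$. (Take the zero section on components of $Y_k$
which miss $S_k$.) This gives $G_k\in H^0(Y_k,K_{Y_k}\otimes M_k)$ with
residue $G_{k-1}$ and
\[
 \int_{Y_k}|G_k|^2e^{-\vphi^{(k)}}
 \le\frac{\pi}{a\nu_k}\Bigl(1+\frac a\delta\Bigr)
 \int_{Y_{k-1}}|G_{k-1}|^2e^{-\vphi^{(k-1)}} .
\]
Put $F_J:=G_\sigma\prod_{j\notin J}s_{S_j}$. This section vanishes on
$\lc^{\sigma+1}$. It has residue $g_J$ along $S_J$, and residue $0$
along $S_{J'}$ for $J'\ne J$ with $|J'|=\sigma$. Since $\psi_j<0$ for
$j\notin J$,
\[
 \int_X|F_J|^2e^{-\vphi_L-(1-a)\psi}
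 \le\int_X|G_\sigma|^2e^{-\vphi^{(\sigma)}}
 \le\frac{\pi^\sigma}{a^\sigma\nu_J}\Bigl(1+\frac a\delta\Bigr)^\sigma
 \int_{S_J}|g_J|^2e^{-\vphi_M}.
\]
Take $F:=\sum_JF_J$ and use $|F|^2\le\binom r\sigma\sum_J|F_J|^2$. \qed

\subsection{An extremal example}

\begin{example}
Let $X=(\PP^1)^\sigma$, $S_j=\{z_j=0\}$, $\nu_j=1/\delta$ and
$M=\mathcal O(1,\dots,1)$. For an integer $p\ge1$, put
\[
 \vphi_j:=\tfrac1p\log(1+|z_j|^{2p})+\tfrac1p,\qquad
 \vphi_M:=\sum_j\bigl(\vphi_j-\tfrac1p\bigr).
\]
Then $(P_\delta)$ holds. The bundle $K_X\otimes L$ is trivial, so
$F=dz_1\wedge\dots\wedge dz_\sigma$ is the only extension of its
residue $g$, and $\|g\|_\sigma^2=\pi^\sigma\delta^\sigma/(\sigma-1)!$.
As $p\to\infty$, one has $\vphi_j\to\max(-t_j,0)$ uniformly, so
\[
 \int_X|F|^2e^{-\vphi_L-(1-a)\psi}\longrightarrow
 \Bigl(\pi\int_0^\infty e^{-at/\delta}dt+\pi\int_{-\infty}^0e^tdt\Bigr)^\sigma
 =\pi^\sigma\Bigl(\frac\delta a+1\Bigr)^\sigma .
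\]
The ratio of the two sides in Theorem \ref{thm:B} tends to $1$. This
proves the optimality for $r=\sigma$ and all $0<a\le\delta$.
\end{example}

\section{Necessity of the exponential gain}\label{sec:C}

The core of Theorem \ref{thm:C} is the following statement in $\C^3$,
with coordinates $(z,w)=(z_1,z_2,w)$.

\subsection{The local model}

\begin{prop}\label{prop:local}
Let $c$ be a gain which is not $O(e^{-at})$ for any $a>0$, and let
$C>0$. There exist
\begin{itemize}
\item a continuous psh function $\rho\colon\C^3\to[-\infty,\infty)$
such that $\Omega:=\{\rho<0\}$ satisfies
$0\in\Omega\subset\Delta^2\times\{|w|<2\}$,
\item a bounded continuous psh function $\vphi$ on $\Omega$, and an
integer $k\ge1$,
\end{itemize}
such that no holomorphic function $F$ on $\Omega$ with
$F(0,w)=w^{k-1}$ satisfies
\begin{equation}\label{eq:local-est}
 \int_\Omega|F|^2e^{-\vphi}\,\frac{c(t_1+t_2)}{|z_1z_2|^2}\,d\lambda
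 \le C\int_{\Omega\cap\{z=0\}}|w|^{2k-2}e^{-\vphi}\,d\lambda(w).
\end{equation}
\end{prop}

The construction uses $N$ monomials $z^{m_i}$ with small fractional
exponents, which become single-valued on a cyclic cover. They are all
of size $1$ near $t=0$, yet their sum is bounded independently of $N$
along the boundary of a staircase-shaped region. The regions
$\{m_i\cdot t\le1\}$ are arranged like the rectangles of Bohr's
construction in differentiation theory \cite{Saks}. The weight inside
the staircase favours extensions containing these monomials, whereas a
subexponential gain excludes them at infinity.

\subsubsection*{The exponents}
Fix an integer $N\ge1$ and put
\[
 k:=6^N,\quad \mu:=(3^N,2^N),\quad
 \Lambda:=2^{-N}\Z\times3^{-N}\Z,\quad
 m_i:=(2^{-i},3^{\,i-N-1})\in\Lambda
\]
for $1\le i\le N$. By the Chinese remainder theorem, every
$m\in\Lambda$ is uniquely of the form $b-l\mu/k$ with $b\in\Z^2$ and
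$0\le l<k$. Write $m_i=b_i-l_i\mu/k$. Define
\[
 h:=\min_{1\le i\le N}m_i\cdot t,\qquad t=(t_1,t_2).
\]
Then $-h$ is a psh function of $z$, and $h=+\infty$ on $\{z_1z_2=0\}$.

\begin{lemma}\label{lem:stair}
\begin{enumerate}
\item If $i\ne i'$, then $m_i-m_{i'}$ has a negative coordinate.
\item For $v_i:=(2^i,3^{N+1-i})$, one has $h(v_i)=m_i\cdot v_i=2$.
\item If $t\in[0,\infty)^2$ and $h(t)\ge1$, then
$\sum_ie^{-m_i\cdot t/2}\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear, and the second follows from
$m_{i'}\cdot v_i=2^{i-i'}+3^{i'-i}$. For the third, each $i$ satisfies
$2^{-i}t_1\ge\frac12$ or $3^{i-N-1}t_2\ge\frac12$. In either family the
values which are at least $\frac12$ form a geometric progression of
ratio at least $2$. So the sum is at most
$2\sum_{s\ge0}\exp(-2^s/4)<4$.
\end{proof}

\subsubsection*{The domain}
For a small $\eta>0$, define
\[
 y:=\frac{w^k-z^\mu}{\eta},\qquad
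 \rho:=\max\bigl\{\log|z_1|,\ \log|z_2|,\ \log|y|-2h,\ \log|\eta y|\bigr\}.
\]
This function is psh, and $|w|^k<2$ on $\Omega=\{\rho<0\}$. The map
$(z,w)\mapsto(z,y)$ is the quotient by the $k$-th roots of unity acting
on $w$. It makes $\Omega$ a branched cover of
$\cD_\eta:=\cD\cap\{|y|<1/\eta\}$, where
\[
 \cD:=\{(z,y)\in\Delta^2\times\C:\ |y|<e^{2h}\}.
\]

\subsubsection*{The weight}
On $\Omega\cap\{h<3\}$, both $t$ and $y$ are bounded independently of
$\eta$. Hence $w^k/z^\mu=1+\eta y/z^\mu$ tends to $1$ uniformly there as
$\eta\to0$. For small $\eta$, the function
\[
 H:=y\sum_{i=1}^Nw^{-l_i}z^{b_i}
\]
is therefore holomorphic on this set, and
$|H|\le2|y|\sum_ie^{-m_i\cdot t/2}$. By Lemma \ref{lem:stair}(3),
$|H|\le8e^4$ on $\{1\le h\le2\}$. Put $B:=20e^4$, which does not depend
on $N$, and define
\[
 \vphi:=\tfrac32\log(1+|y|^2)+\vphi^*,\qquad
 \vphi^*:=\begin{cases}
 B(3-2h)-2\re H&\text{if }h\le1,\\
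 \max\{B(3-2h)-2\re H,\,0\}&\text{if }1\le h\le2,\\
 0&\text{if }h\ge2.
 \end{cases}
\]
The psh function $B(3-2h)-2\re H$ is positive on $\{h=1\}$ and negative
on $\{h=2\}$. So $\vphi$ is psh, continuous and bounded on $\Omega$.
Moreover $\vphi^*\le3B+4Ne^4$, uniformly in $\eta$.

\subsection{Proof of Proposition \ref{prop:local}}

Fix $N$. Suppose that, for every small $\eta$, there is an extension
$F=F_\eta$ satisfying \eqref{eq:local-est}. It will be shown that
$C\ge\kappa_0c(2)N$ for an absolute constant $\kappa_0>0$. Taking $N$
large then proves the proposition.

\subsubsection*{Step 1: the limit $\eta\to0$}
Decomposing $F$ into eigenfunctions for the roots of unity gives
\[
 u_\eta:=\frac{F}{w^{k-1}}=\sum_{l=0}^{k-1}w^{-l}\,U_{l,\eta}(z,y),
\]
with $U_{l,\eta}$ holomorphic on $\cD_\eta$. The condition
$F(0,w)=w^{k-1}$ gives $U_{0,\eta}(0,y)=1$.

Let $\langle\cdot\rangle$ denote the mean over the $k$ sheets. One has
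$d\lambda(y)=k^2\eta^{-2}|w|^{2k-2}d\lambda(w)$. Also $\vphi^*=0$ on
$\{z=0\}$, and $\int_\C(1+|y|^2)^{-3/2}d\lambda=2\pi$. Dividing
\eqref{eq:local-est} by $\eta^2/k$ therefore gives
\begin{equation}\label{eq:eta}
 \int_{\cD_\eta}\bigl\langle|u_\eta|^2e^{-\vphi}\bigr\rangle\,
 \frac{c(t_1+t_2)}{|z_1z_2|^2}\,d\lambda(z)\,d\lambda(y)\le2\pi C .
\end{equation}
By orthogonality and $|w|^k<2$,
\[
 \langle|u_\eta|^2\rangle=\sum_l|w|^{-2l}|U_{l,\eta}|^2
 \ge\tfrac14\sum_l|U_{l,\eta}|^2 .
\]
Since $\vphi^*$ is bounded above uniformly in $\eta$, Lemma
\ref{lem:normal} applies on each relatively compact open subset of
$\cD$. Along a sequence $\eta\to0$, the $U_{l,\eta}$ thus converge
locally uniformly on $\cD$ to holomorphic functions $U_l$, with
$U_0(0,0)=1$.

Write $z=(\zeta_1^{2^N},\zeta_2^{3^N})$, and put
$z^m:=\zeta_1^{2^Nm^{(1)}}\zeta_2^{3^Nm^{(2)}}$ for
$m=(m^{(1)},m^{(2)})\in\Lambda$. Then $|z^m|^2=e^{-m\cdot t}$. For
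$z_1z_2\ne0$, the $k$ values of $w$ over $(z,y)$ tend to the $k$-th
roots of $z^\mu$. These roots are the values of
$z^{\mu/k}=\zeta_1\zeta_2$ at the $k$ points $\zeta$ over $z$. Hence,
sheet by sheet,
\[
 u_\eta\longrightarrow u:=\sum_lz^{-l\mu/k}U_l(z,y)
 =\sum_{m\in\Lambda,\ j\ge0}u_{m,j}\,z^my^j,
 \qquad H\longrightarrow y\Gamma,
\]
where $\Gamma:=\sum_iz^{m_i}$. The exponent $m=0$ occurs only for
$l=0$, so
\begin{equation}\label{eq:u00}
 u_{0,0}=1 .
\end{equation}
Let $\vphi_\infty$ be given by the formula for $\vphi$ with $y\Gamma$
in place of $H$. Let $\mathbb E_t$ be the mean over the $\zeta$-torus
lying over $t$. Fatou's lemma and \eqref{eq:eta} give
\begin{equation}\label{eq:limit}
 \int_{(0,\infty)^2}c(t_1+t_2)\int_{|y|<e^{2h(t)}}
 \mathbb E_t\bigl(|u|^2e^{-\vphi_\infty}\bigr)\,d\lambda(y)\,dt
 \le\frac{2C}\pi .
\end{equation}

\subsubsection*{Step 2: coefficients excluded at infinity}
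The claim is that
\begin{equation}\label{eq:vanish}
 u_{m,0}=0\ \text{ if $m$ has a negative coordinate},
 \qquad u_{m_i,1}=0\ \text{ for all }i .
\end{equation}
On $\{h\ge2\}$ the weight $e^{-\vphi_\infty}=(1+|y|^2)^{-3/2}$ is
invariant under rotations. By Parseval's identity and
\eqref{eq:limit}, $u_{m,j}\ne0$ implies
\begin{equation}\label{eq:mode}
 \int_{\{h\ge2\}}c(t_1+t_2)\,e^{-m\cdot t}I_j(t)\,dt<\infty,
 \quad\text{where }
 I_j(t):=\int_{|y|<e^{2h(t)}}\frac{|y|^{2j}\,d\lambda(y)}{(1+|y|^2)^{3/2}} .
\end{equation}
On $\{h\ge2\}$, both $I_0$ and $e^{-2h}I_1$ are bounded below by a
positive constant.

If $j=0$ and $m$ has a negative coordinate, choose $v\in(0,\infty)^2$
with $\epsilon:=-m\cdot v>0$. If $(m,j)=(m_i,1)$, take $v=v_i$ and
$\epsilon:=2h(v)-m_i\cdot v$, which equals $2$ by Lemma
\ref{lem:stair}(2). In both cases, for large $\tau$, the square
$\tau v+[0,1]^2$ lies in $\{h\ge2\}$. The integral over this square in
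\eqref{eq:mode} is at least a fixed positive multiple of
\[
 c\bigl(\tau|v|_1+2\bigr)\,e^{\epsilon\tau},
\]
where $|v|_1$ is the sum of the coordinates of $v$. This is unbounded
as $\tau\to\infty$, since $c(t)$ is not $O(e^{-\epsilon t/|v|_1})$. So
\eqref{eq:mode} fails, and \eqref{eq:vanish} follows.

\subsubsection*{Step 3: the lower bound near $t=0$}
For $t\in(0,1)^2$, one has $m_i\cdot t<1$ for all $i$, so $0<h<1$. The
disc $\{|y|<1\}$ then lies in the range of integration in
\eqref{eq:limit}, and on it
\[
 |u|^2e^{-\vphi_\infty}\ge2^{-3/2}e^{-3B}\,\bigl|u\,e^{y\Gamma}\bigr|^2 .
\]
By \eqref{eq:u00}, \eqref{eq:vanish} and Lemma \ref{lem:stair}(1), the
coefficient of $z^{m_i}y$ in $u\,e^{y\Gamma}$ is
\[
 u_{m_i,1}+\sum_{i'=1}^Nu_{m_i-m_{i'},\,0}=u_{0,0}=1 .
\]
Parseval's identity gives
\[
 \int_{|y|<1}\mathbb E_t\bigl|u\,e^{y\Gamma}\bigr|^2d\lambda(y)
 \ge\frac\pi2\sum_{i=1}^Ne^{-m_i\cdot t}\ge\frac{\pi N}{2e}.
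\]
Integrating over $(0,1)^2$ and comparing with \eqref{eq:limit},
\[
 \frac{2C}\pi\ge2^{-3/2}e^{-3B}\,c(2)\,\frac{\pi N}{2e}.
\]
This is the required bound. \qed

\subsection{Proof of Theorem \ref{thm:C}}

Assume (ii). After decreasing $a$, one may suppose that
$a\le\min(1,1/\nu_1,\dots,1/\nu_r)$. Choose $\omega$ so large that
$\ddb\vphi_M\ge\omega$ implies $(P_1)$. Theorem \ref{thm:B}, applied to
the residues of $f$, gives (i).

Now assume (i), and suppose that (ii) fails. The local model is
transplanted into $X$ by a standard peak-section argument.

\subsubsection*{Step 1: choices independent of the local model}
Let $o\in\lc^\sigma\setminus\lc^{\sigma+1}$. Take a very ample line
bundle $\cA$ and a basis $e_0,\dots,e_d$ of its sections with
$e_0(o)\ne0$ and $e_i(o)=0$ for $i\ge1$. Then $o$ is the only common
zero of $e_1,\dots,e_d$. Put $\theta:=\log\sum_{i\ge1}|e_i/e_0|^2$.

Since $\sigma<n$, there are coordinates
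$(z,w,x)\in\C^\sigma\times\C\times\C^{n-\sigma-1}$ centred at $o$ in
which $S=\{z_1\cdots z_\sigma=0\}$ and $w$ is a constant multiple of
one of the $e_i/e_0$, $i\ge1$. Choose a sufficiently ample $M_0$ with
\begin{itemize}
\item a smooth potential $\vphi_0$ such that $\ddb\vphi_0\ge2\omega$, and
\item a section $f_0$ of $K_X\otimes S\otimes M_0$ which vanishes on
$\lc^{\sigma+1}$ but not at $o$.
\end{itemize}
Shrink the chart so that $e_0$ and $f_0$ have no zeros in it. Fix
$\theta_0$ such that $\{\theta\le\theta_0+1\}$ is a compact subset of
the chart. Finally, multiply the coordinates by a large constant, so
that the closed polydisc
\[
 V:=\{|z_j|\le1,\ |w|\le2,\ |x_j|\le1\}
\]
lies in the chart and in $\{\theta<\theta_0\}$.

There is $A_1>0$ such that $|\psi|\le A_1(t_1+t_2+1)$ at the points of
$V$ where $t_j\le1$ for $3\le j\le\sigma$. The gain
$\tilde c(t):=c(A_1(t+1))$ is not $O(e^{-at})$ for any $a>0$. The
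constants $C_1,C_2,C_3$ below depend only on these choices and on the
constant in (i).

\subsubsection*{Step 2: global metrics}
Let $(\rho,\Omega,\vphi,k)$ be as in Proposition \ref{prop:local}, for
the gain $\tilde c$ and a constant to be fixed at the end. Let $\rho'$
be the maximum of $\rho(z_1,z_2,w)$, the $\log|z_j|$ for $j\ge3$, and
the $\log|x_j|$. Then
$\Omega':=\{\rho'<0\}=\Omega\times\Delta^{n-3}\subset V$. Regard
$\vphi$ as a function on $\Omega'$.

Choose an integer $q\ge1$ larger than twice the supremum of $\rho'$ on
$\{\theta\le\theta_0+1\}$, and put
\[
 \tilde\rho:=\begin{cases}
 \max\{\rho',\,q(\theta-\theta_0)\}&\text{on }\{\theta<\theta_0+1\},\\
 q(\theta-\theta_0)&\text{elsewhere.}\end{cases}
\]
Then $\tilde\rho+q\log|e_0|^2$ is a psh potential on $\cA^q$, and
$\{\tilde\rho<0\}=\Omega'$. For integers $p\ge k$ with
$\sqrt p>\sup\vphi$, define
\[
 \Phi_p:=\begin{cases}
 \max\{\vphi,\ p\tilde\rho+\sqrt p\,\}&\text{on }\Omega',\\
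 p\tilde\rho+\sqrt p&\text{elsewhere.}\end{cases}
\]
The two expressions agree near $\partial\Omega'$, so
$\Phi_p+pq\log|e_0|^2$ is a continuous psh potential on $\cA^{pq}$.
On $\Omega'$ one has $\Phi_p\ge\vphi$, with equality on any given
compact subset once $p$ is large.

By Theorem \ref{thm:Ri}, the bundle $M:=M_0\otimes\cA^{pq}$ has a
smooth potential $\vphi_M$ with
\[
 \ddb\vphi_M\ge\omega,\qquad
 \bigl|\vphi_M-\vphi_0-\Phi_p-pq\log|e_0|^2\bigr|\le1 .
\]
Since $pq\ge k-1$, the section $f_p:=f_0\,w^{k-1}e_0^{pq}$ is
holomorphic on $X$ and belongs to $\cH_{\sigma+1}$.

Outside $\Omega'$ one has $\tilde\rho\ge\max(0,\theta-\theta_0)$, and
$|w|^2$ is at most a constant times $e^\theta$. Hence
$|w|^{2k-2}e^{-\Phi_p}=O(e^{-\sqrt p})$ uniformly outside $\Omega'$.
The measures $|\Res_Jf_0|^2e^{-\vphi_0}$ are smooth, so
\begin{equation}\label{eq:fp}
 \limsup_{p\to\infty}\|f_p\|_\sigma^2\le C_1E,
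 \qquad E:=\int_{\Omega\cap\{z=0\}}|w|^{2k-2}e^{-\vphi}\,d\lambda(w).
\end{equation}

\subsubsection*{Step 3: the contradiction}
Let $F_p\in f_p+\cH_\sigma$ be given by (i), and write
$F_p=G_p\,f_0\,e_0^{pq}$ on $V$. Then $G_p$ is holomorphic and equals
$w^{k-1}$ on $\{z=0\}$. By (i) and \eqref{eq:fp},
\[
 \limsup_{p\to\infty}\int_{\Omega'}|G_p|^2e^{-\Phi_p}\,
 \frac{c(|\psi|)}{|z_1\cdots z_\sigma|^2}\,d\lambda\le C_2E .
\]
By Lemma \ref{lem:normal}, a subsequence of $(G_p)$ converges locally
uniformly on $\Omega'$. Its limit $G$ equals $w^{k-1}$ on $\{z=0\}$ and,
by Fatou's lemma, satisfies the same bound with $\vphi$ in place of
$\Phi_p$.

Restrict the integral to $0<t_j<1$ for $3\le j\le\sigma$, where
$c(|\psi|)\ge\tilde c(t_1+t_2)$. Apply the sub-mean value inequality in
the variables $z_3,\dots,z_\sigma,x$, on which $\vphi$ does not depend.
The restriction $F$ of $G$ to $\{z_3=\dots=z_\sigma=0,\ x=0\}$ then
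satisfies $F(0,w)=w^{k-1}$ and
\[
 \int_\Omega|F|^2e^{-\vphi}\,\frac{\tilde c(t_1+t_2)}{|z_1z_2|^2}\,d\lambda
 \le C_3E .
\]
The constant $C_3$ does not depend on the local model. Choosing the
model in Step 2 for the constant $C_3$ contradicts Proposition
\ref{prop:local}. Hence (i) implies (ii). \qed

\end{document}
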